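\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\sprod}{\langle}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm d}

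\title[Optimal spectral inequalities]{The optimal spectral inequality for anisotropic Shubin operators and two critical control problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constant in the spectral inequality for the operators $(-\Delta)^m+\abs{x}^{2k}$ on $\RR^d$, up to a factor in the exponent that depends only on $k$, $m$ and $d$. The result covers all energies and all values of the density and the scale of the sensor set. The upper bound improves a theorem of Alphonse and Seelmann beyond the form they conjectured, also for the harmonic oscillator, and we prove a matching lower bound. We also find the exact growth rate in the energy for the usual classes of sets with decaying density and growing holes. As applications, we compute the minimal null-control time of the critically dissipative Baouendi--Grushin equation from every thick strip, and we show that the harmonic heat equation is null-controllable from sets that are thick at an arbitrary sublinear scale.
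\end{abstract}

\maketitle

\section{Introduction}

A \emph{spectral inequality} bounds the $L^2$-norm of every function of energy at most $\lambda$ by a multiple of its norm on a measurable sensor set $\omega$. Its usefulness in control theory depends on how this multiple varies with $\lambda$ and with the geometry of $\omega$. We study this question for the anisotropic Shubin operators
\[
H=H_{k,m}=(-\Delta)^m+\abs{x}^{2k},\quad x\in\RR^d,
\]
with integers $k,m\geq1$. These are selfadjoint in $L^2(\RR^d)$, with discrete spectrum and smallest eigenvalue $\lambda_*>0$. For $\lambda\geq\lambda_*$, let $\cE_\lambda$ be the span of the eigenfunctions with eigenvalue at most $\lambda$. The quantity of interest is the logarithm of the best constant,
\[
\Gamma_\lambda(\omega):=\log\sup_{f\in\cE_\lambda\setminus\{0\}}\frac{\norm{f}_{L^2(\RR^d)}^2}{\norm{f}_{L^2(\omega)}^2}.
\]

Upper bounds for the harmonic oscillator were obtained in \cite{BJP,DSV,ES,MPS}. For general $k$ and $m$, Martin \cite{Martin} proved, among other things, that $\Gamma_\lambda(\omega)=O(\lambda^{\frac1{2k}+\frac1{2m}}\log\lambda)$ whenever $\omega$ has positive measure. Alphonse and Seelmann \cite[Theorem~2.3]{AS} made the role of the geometry explicit. If every point of $B(0,(2\lambda)^{1/2k})$ is the centre of a ball of radius at most $L$ in which $\omega$ has density at least $\theta$, they showed that
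\begin{equation}\label{eq:AS}
\Gamma_\lambda(\omega)\leq K\bigl(1+L^{1+\frac km}+L\lambda^{\frac1{2m}}+\log(1+\lambda)\bigr)\log\frac2\theta,
\end{equation}
and they conjectured that the term $\log(1+\lambda)$ is superfluous. The works \cite{DSV2,MZ,Wang,Zhu,ZZ} treat the case $m=1$ with more general potentials. To our knowledge, \eqref{eq:AS} has remained the best bound for Shubin operators under this hypothesis.

We prove that the worst value of $\Gamma_\lambda(\omega)$ under the same hypothesis, with $\theta\leq1/2$, is bounded above and below by constant multiples of
\begin{equation}\label{eq:Phi}
\Phi_\lambda(\theta,L):=L^{1+\frac km}+\Bigl(1+\lambda^{\frac1{2m}}\min\bigl\{L,\lambda^{\frac1{2k}}\bigr\}\Bigr)\log\frac2\theta.
\end{equation}
Thus the term $\log(1+\lambda)$ disappears, the term $L^{1+k/m}$ does not interact with the density, and the power of $1/\theta$ stops growing once $L$ exceeds $\lambda^{1/2k}$.

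For $L\leq\lambda^{1/2k}$ we use a pointwise version of Kovrijkine's method \cite{Kov}. For larger $L$, we separate variables and prove a lemma of Tur\'an--Nazarov type (cf.\ \cite{Naz}) for the resulting ordinary differential equations. The main lower bounds come from counting dimensions.

\subsubsection*{Outline of the work}
The results are stated in Section~\ref{sec:results}. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:control} deals with null-controllability.

\subsubsection*{Notations}
\begin{enumerate}
\item We write $\norm{\cdot}$ for the norm of $L^2(\RR^d)$, $\abs{\omega}$ for the measure of $\omega$, and $\sprod{x}=(1+\abs{x}^2)^{1/2}$. Moreover, $\NN=\{0,1,\dots\}$, $\TT=\RR/2\pi\ZZ$, and $\Sph$ is the unit sphere of $\RR^d$.
\item $\cM$ is the centred Hardy--Littlewood maximal operator, which is bounded in $L^2(\RR^d)$.
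\item Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $k,m,d$ and may change from line to line.
\item We always assume $\lambda\geq\lambda_*$. We put $B_\lambda=B(0,(2\lambda)^{1/2k})$ and
\[
R=\lambda^{\frac1{2k}},\quad\Lambda=\lambda^{\frac1{2m}},\quad N=R\Lambda,\quad\mu=\frac k{k+m},\quad\nu=\frac m{k+m}.
\]
Then $R=N^\nu$, $\Lambda=N^\mu$, and $r^{1/\nu}\leq r\Lambda$ if and only if $r\leq R$.
\item Results of \cite{AS} are numbered as in the arXiv version.
\end{enumerate}

\section{Statement of the main results}\label{sec:results}

\subsection{Optimal spectral inequalities for the Shubin operators}
As in \cite{AS}, a measurable set $\omega\subset\RR^d$ is described by a scale $\rho(x)>0$ and a density $\sigma(x)\in(0,1]$ such that
\begin{equation}\label{eq:omega}
\abs{\omega\cap B(x,\rho(x))}\geq\sigma(x)\abs{B(x,\rho(x))}.
\end{equation}
It is called \emph{$(\theta,L)$-thick} if this holds for all $x\in\RR^d$ with $\sigma\equiv\theta$ and $\rho\equiv L$.

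\begin{thm}\label{thm:main}
There is $K>0$, depending only on $k,m,d$, such that for all $\lambda\geq\lambda_*$ and all $\omega$ satisfying \eqref{eq:omega} for every $x\in B_\lambda$,
\[
\Gamma_\lambda(\omega)\leq K\sup_{x\in B_\lambda}\Phi_\lambda(\sigma(x),\rho(x)).
\]
In particular, if $\sigma\geq\theta$ and $\rho\leq L$ on $B_\lambda$, then for all $f\in\cE_\lambda$,
\[
\norm{f}^2\leq e^{KL^{1+k/m}}\Bigl(\frac2\theta\Bigr)^{K(1+\lambda^{1/2m}\min\{L,\lambda^{1/2k}\})}\norm{f}_{L^2(\omega)}^2.
\]
\end{thm}

Let $\cS_\lambda(\theta,L)$ be the class of sets that satisfy \eqref{eq:omega} on $B_\lambda$ with some $\sigma\geq\theta$ and $\rho\leq L$. Theorem~\ref{thm:main} is optimal for this class.

\begin{thm}\label{thm:optimal}
There is $c>0$, depending only on $k,m,d$, such that for all $\lambda\geq\lambda_*$, $L>0$ and $\theta\in(0,1/2]$,
\[
c\,\Phi_\lambda(\theta,L)\leq\sup_{\omega\in\cS_\lambda(\theta,L)}\Gamma_\lambda(\omega)\leq K\,\Phi_\lambda(\theta,L).
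\]
If $L\log(2/\theta)\leq\lambda^{1/2k}$, the same holds with the supremum restricted to $(\theta,L)$-thick sets.
\end{thm}

\begin{rk}
Theorem~\ref{thm:main} contains the conjecture of \cite[Remark~2.4]{AS}. For $k=m=1$ it improves \cite[Theorem~2.1]{AS}, where $L^2$ is multiplied by $\log(2/\theta)$. The range $1/2<\theta<1$ reduces to $\theta=1/2$, see Remark~\ref{rk:dense}. Theorem~\ref{thm:optimal} concerns the worst set of a class, and an individual set may do better. We do not determine the worst case among sets that are $(\theta,L)$-thick in all of $\RR^d$ when $L\log(2/\theta)>\lambda^{1/2k}$.
\end{rk}

At large scales a single ball suffices, and the leading coefficient is explicit.

\begin{thm}\label{thm:far}
There is $K>0$, depending only on $k,m,d$, such that for all $\lambda\geq\lambda_*$, $L\geq\lambda^{1/2k}$, $\theta\in(0,1]$ and all $\omega$ with $\abs{\omega\cap B(0,L)}\geq\theta\abs{B(0,L)}$,
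\[
\Gamma_\lambda(\omega)\leq\frac{2m}{k+m}L^{1+\frac km}+KL\lambda^{\frac1{2m}}+K\lambda^{\frac1{2k}+\frac1{2m}}\log\frac2\theta.
\]
\end{thm}

\begin{rk}
(1) For $m=1$, the leading term is twice the Agmon distance from the origin to $\{\abs{x}=L\}$. Its coefficient cannot be lowered, since this would lower the control time in Theorem~\ref{thm:grushin} below.

(2) Apply the theorem with the radius $\max\{L,R\}$, and note that $N\log(L/R)\leq L\Lambda\leq L^{1/\nu}$ for $L\geq R$. We obtain, for every $L>0$,
\begin{equation}\label{eq:Martin}
\Gamma_\lambda(\omega)\leq CL^{1+\frac km}+C\lambda^{\frac1{2k}+\frac1{2m}}\log\Bigl(2+\frac{\lambda^{d/2k}}{\abs{\omega\cap B(0,L)}}\Bigr).
\end{equation}
This is Martin's inequality with an explicit dependence on $\omega$.
\end{rk}

Next we fix $\omega$ and let $\lambda$ tend to infinity. Following \cite{AS,DSV}, consider the sets that satisfy \eqref{eq:omega} on $\RR^d$ with
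\begin{equation}\label{eq:power}
\sigma(x)\geq\theta^{\sprod{x}^a}\quad\text{and}\quad\rho(x)\leq L\sprod{x}^\delta
\end{equation}
for some $\theta\in(0,1]$ and $L>0$. We say that they are of \emph{type $(a,\delta)$}.

\begin{thm}\label{thm:power}
For $a,\delta\geq0$, let
\[
G(\lambda)=
\begin{cases}
\lambda^{\frac{a+\delta}{2k}+\frac1{2m}}&\text{if }a+\delta\leq1,\\
\lambda^{\frac1{2k}+\frac1{2m}}\log\lambda&\text{if }a+\delta>1.
\end{cases}
\]
\begin{enumerate}
\item[$(i)$] Every set of type $(a,\delta)$ satisfies $\Gamma_\lambda(\omega)=O(G(\lambda))$ as $\lambda\to\infty$.
\item[$(ii)$] Some set of type $(a,\delta)$ satisfies $\limsup_{\lambda\to\infty}\Gamma_\lambda(\omega)/G(\lambda)>0$. If $a>0$ or $\delta\leq1$, this holds with $\liminf$ in place of $\limsup$.
\item[$(iii)$] For every bounded set of positive measure, $\Gamma_\lambda(\omega)$ has exact order $\lambda^{\frac1{2k}+\frac1{2m}}\log\lambda$.
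\end{enumerate}
\end{thm}

\begin{rk}
The upper bounds here are known from \cite{AS,Martin}, and our contribution is the lower bounds. For $k=m=1$, the one in $(iii)$ can be read off from the functions $x_1^ne^{-\abs{x}^2/2}$. The theorem explains the mismatch between the regimes $\delta\leq1$ and $\delta>1$ observed in \cite[Remark~2.5]{AS}: the growth saturates at $a+\delta=1$, and Martin's logarithm is needed exactly beyond this threshold.
\end{rk}

\subsection{Exact null-controllability}
Let $A$ be a non-negative selfadjoint operator in $L^2(\Omega)$. The equation $\partial_tf+Af=\one_\omega h$ is \emph{exactly null-controllable from $\omega$ in time $T$} if every initial datum in $L^2(\Omega)$ can be steered to zero at time $T$ by some $h\in L^2((0,T)\times\Omega)$.

\subsubsection{The Baouendi--Grushin heat equation}
Let $\gamma\geq1$ be an integer and $\Delta_\gamma=\Delta_x+\abs{x}^{2\gamma}\Delta_y$ on $\RR^d\times\TT^d$. We consider the equation with critical dissipation,
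\begin{equation}\label{eq:grushin}
\partial_tf+(-\Delta_\gamma)^{\frac{1+\gamma}2}f=\one_{\omega\times\TT^d}\,h.
\end{equation}

\begin{thm}\label{thm:grushin}
Let $\omega\subset\RR^d$ be thick, let $r_\omega=\operatorname{ess\,inf}_{x\in\omega}\abs{x}$, and let $\lambda_*$ be the smallest eigenvalue of $H_{\gamma,1}$. Then \eqref{eq:grushin} is exactly null-controllable in time $T>0$ if and only if
\[
T>T_*:=\frac1{1+\gamma}\Bigl(\frac{r_\omega}{\sqrt{\lambda_*}}\Bigr)^{1+\gamma}.
\]
\end{thm}

\begin{rk}
For $\omega=B(0,L)^c$, this value of the minimal time was conjectured in \cite[Example~2.20]{AS}. Failure for $T<T_*$ and controllability for large $T$ are proved in \cite[Theorem~2.17]{AS}; see also \cite{JW}. The case $\gamma=1$ is due to Huang, Wang and Yu \cite{HWY}, with the variable $y$ in a Euclidean space, and to Dard\'e and Trabut \cite{DT} on bounded domains. The new cases are $\gamma\geq2$.
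\end{rk}

\subsubsection{The harmonic heat equation}
Alphonse and Seelmann asked whether every sublinear scale is admissible for the equation
\begin{equation}\label{eq:hermite}
\partial_tf+(-\Delta+\abs{x}^2)f=\one_\omega h.
\end{equation}
In \cite[Corollary~2.13]{AS} they reached scales of order $\abs{x}/(\log\abs{x}\,(\log\log\abs{x})^p)$ with $p>2$. The answer is affirmative.

\begin{thm}\label{thm:hermite}
Let $\omega$ satisfy \eqref{eq:omega} on $\RR^d$, where $\sigma$ is constant, $\rho$ is locally bounded, and $\rho(x)=o(\abs{x})$ as $\abs{x}\to\infty$. Then \eqref{eq:hermite} is exactly null-controllable from $\omega$ in every time $T>0$.
\end{thm}

\section{Spectral inequalities for the anisotropic Shubin operators}\label{sec:upper}

This section proves Theorems~\ref{thm:main} and~\ref{thm:far}.

\subsection{Remez-type inequalities}
The following lemma is a standard variant of \cite[Lemma~1]{Kov}. We include its short proof.

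\begin{lem}\label{lem:remez}
Let $\phi$ be holomorphic near $\{\abs{z}\leq5\}$, and let $E\subset[-1,1]$ have measure at least $\theta\in(0,1]$. Put $M_j=\max_{\abs{z}\leq j}\abs{\phi}$ and $M_E=\sup_E\abs{\phi}$. Then
\begin{equation}\label{eq:twoconst}
M_1\leq4M_E^{\eta}M_5^{1-\eta},\quad\text{where }1/\eta=\log_2(24/\theta).
\end{equation}
If $M_5\leq e^qM_1$ with $q\geq0$, then
\begin{equation}\label{eq:remez}
M_1\leq(2/\theta)^{C(1+q)}\norm{\phi}_{L^2(E)}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $E$ is closed and that $\phi\not\equiv0$, so that $M_E>0$. Given $p\geq1$, choose $x_0<\dots<x_p$ in $E$ with $\abs{E\cap[-1,x_j]}=j\theta/p$. Then $\abs{x_i-x_j}\geq\abs{i-j}\theta/p$. On the unit disc, the Lagrange interpolation polynomial $Q$ of $\phi$ at these nodes satisfies
\[
\abs{Q}\leq M_E\sum_{j=0}^p\frac{(2p/\theta)^p}{j!\,(p-j)!}=M_E\frac{(4p/\theta)^p}{p!}\leq\Bigl(\frac{12}\theta\Bigr)^pM_E,
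\]
and
\[
\abs{\phi(z)-Q(z)}=\abs[\bigg]{\frac1{2\pi i}\int_{\abs{w}=5}\frac{\phi(w)}{w-z}\prod_{j=0}^p\frac{z-x_j}{w-x_j}\,\dd w}\leq2^{-p}M_5.
\]
Hence $M_1\leq(12/\theta)^pM_E+2^{-p}M_5$, which is also true for $p=0$. Taking $p=\lfloor\eta\log_2(M_5/M_E)\rfloor$ gives \eqref{eq:twoconst}.

If $M_5\leq e^qM_1$, we get $M_1\leq(4e^q)^{1/\eta}M_E$. To obtain \eqref{eq:remez}, apply this to the subset of $E$ where $\abs{\phi}^2\leq(2/\theta)\norm{\phi}_{L^2(E)}^2$, which has measure at least $\theta/2$.
\end{proof}

\begin{cor}\label{cor:pointwise}
Let $f$ be entire on $\CC^d$ and $\abs{\omega\cap B(x,r)}\geq\theta\abs{B(x,r)}$. Then, with $1/\eta=\log_2(48d/\theta)$,
\[
\abs{f(x)}\leq8\bigl(\cM(\one_\omega f)(x)\bigr)^\eta\Bigl(\sup_{z\in\CC^d,\,\abs{z}\leq5r}\abs{f(x+z)}\Bigr)^{1-\eta}.
\]
\end{cor}

\begin{proof}
Let $\omega'$ be the part of $\omega\cap B(x,r)$ where $\abs{f}\leq(2/\theta)\cM(\one_\omega f)(x)$. Chebyshev's inequality gives $\abs{\omega'}\geq\theta\abs{B(x,r)}/2$. By polar coordinates, there is $v\in\Sph$ such that $E=\{t\in[0,1]\colon x+rtv\in\omega'\}$ has measure at least $\theta/(2d)$. Apply \eqref{eq:twoconst} to $\phi(z)=f(x+rzv)$, and note that $(2/\theta)^\eta\leq2$.
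\end{proof}

\begin{cor}\label{cor:sphere}
Let $d\geq2$, let $p$ be a polynomial on $\RR^d$ of degree at most $n$, and let $\Sigma\subset\Sph$ satisfy $\abs{\Sigma}\geq\theta\abs{\Sph}$. Then $\norm{p}_{L^2(\Sph)}\leq(2/\theta)^{C(1+n)}\norm{p}_{L^2(\Sigma)}$.
\end{cor}

\begin{proof}
The subset $\Sigma'$ of $\Sigma$ where $\abs{p}^2\leq2\norm{p}_{L^2(\Sigma)}^2/\abs{\Sigma}$ has measure at least $\theta\abs{\Sph}/2$. Let $v_0$ maximise $\abs{p}$ on $\Sph$. By geodesic polar coordinates, there is a unit vector $v\perp v_0$ such that $\cos(\pi t)v_0+\sin(\pi t)v\in\Sigma'$ for $t$ in a subset of $[0,1]$ of measure at least $c\theta$. The function $\phi(z)=p(\cos(\pi z)v_0+\sin(\pi z)v)$ is a trigonometric polynomial of degree at most $n$ in $\pi z$, bounded on $\RR$ by $\abs{\phi(0)}$. So \eqref{eq:remez} applies with $q=5\pi n$.
\end{proof}

\subsection{Separation of variables}
For $d\geq2$, fix an orthonormal basis of $L^2(\Sph)$ consisting of spherical harmonics $Y$. The subspace $\mathcal H_Y$ of functions of the form $u(\abs{x})Y(x/\abs{x})$ reduces $H$.

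\begin{lem}\label{lem:sectors}
We have $N\geq1/2$. If $d=1$, then $\dim\cE_\lambda\leq2N$. If $d\geq2$, then $\cE_\lambda\cap\mathcal H_Y$ has dimension at most $2N$, and it is trivial if $\deg Y>N$.
\end{lem}

\begin{proof}
For $f\in\cE_\lambda$ we have $\sprod{Hf,f}\leq\lambda\norm{f}^2$. Jensen's inequality therefore gives $\norm{\nabla f}\leq\Lambda\norm{f}$ and $\norm{\abs{x}f}\leq R\norm{f}$. So the quadratic form of $-\Lambda^{-2}\Delta+R^{-2}\abs{x}^2$ is at most $2\norm{f}^2$ on $\cE_\lambda$.

This operator is a dilation of $N^{-1}(-\Delta+\abs{x}^2)$. Its eigenvalues are $(2j+1)/N$, $j\in\NN$, if $d=1$. If $d\geq2$, its eigenvalues in $\mathcal H_Y$ are $(4j+2\deg Y+d)/N$, $j\in\NN$. In both cases they are simple. Since $\cE_\lambda\neq\{0\}$, all claims follow from the min-max principle.
\end{proof}

From now on, the bound $N\geq1/2$ is used without mention to absorb constants.

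\subsection{Agmon estimates and Bernstein inequalities}
We quote one estimate on $\cE_\lambda$. It is \cite[Proposition~3.2]{AS} for one fixed value of the parameter there, and it rests on \cite[Theorem~2.1]{Alp}: for all $f\in\cE_\lambda$,
\begin{equation}\label{eq:quoted}
\norm{e^{c\sprod{x}^{1/\nu}}f}^2+\norm{e^{c\sprod{\xi}^{1/\mu}}\hat f}^2\leq CN^de^{CN}\norm{f}^2.
\end{equation}
By convexity it implies the sharper estimate conjectured in \cite[Remark~3.3]{AS}.

\begin{prop}\label{prop:agmon}
For all $f\in\cE_\lambda$ and $t\in[0,1]$,
\begin{equation}\label{eq:agmon}
\norm{e^{ct\sprod{x}^{1/\nu}}f}\leq e^{CtN}\norm{f},\qquad\norm{e^{ct\sprod{\xi}^{1/\mu}}\hat f}\leq e^{CtN}\norm{f}.
\end{equation}
Moreover, $\norm{\abs{\xi}^n\hat f}\leq b_n\norm{f}$ for $n\in\NN$, where the numbers $b_n=(C(N+n)^\mu)^n$ satisfy
\begin{equation}\label{eq:series}
\sum_{n\geq0}\frac{b_nr^n}{n!}\leq3e^{C(r\Lambda+r^{1/\nu})},\quad r\geq0.
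\end{equation}
\end{prop}

\begin{proof}
Let $\norm{f}=1$. For $t=1$, \eqref{eq:agmon} follows from \eqref{eq:quoted}. For $t<1$, apply Jensen's inequality with the concave function $u\mapsto u^t$ and the probability measures $\abs{f}^2\dd x$ and $\abs{\hat f}^2\dd\xi$.

For $n\geq1$ and $t=n/(N+n)$, we get
\[
\norm{\abs{\xi}^n\hat f}\leq e^{CtN}\sup_{u\geq0}u^ne^{-ctu^{1/\mu}}\leq e^{Cn}\Bigl(\frac{\mu(N+n)}{ec}\Bigr)^{\mu n}.
\]
Finally, $b_n\leq(C\Lambda)^n+C^n(n!)^\mu$, and
\[
\frac{u^n}{(n!)^\nu}=2^{-n}\Bigl(\frac{(2u)^{n/\nu}}{n!}\Bigr)^\nu\leq2^{-n}e^{\nu(2u)^{1/\nu}},\quad u\geq0.
\]
Since $\mu+\nu=1$, this gives \eqref{eq:series}.
\end{proof}

In particular, every $f\in\cE_\lambda$ extends to an entire function, and for $y\in\RR^d$ and $r>0$,
\begin{equation}\label{eq:tails}
\norm{f(\cdot+iy)}\leq3e^{C(\abs{y}\Lambda+\abs{y}^{1/\nu})}\norm{f},\qquad\norm{f}_{L^2(B(0,r)^c)}\leq e^{CN-cr^{1/\nu}}\norm{f}.
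\end{equation}

\subsection{Small scales}
We replace Kovrijkine's good intervals by good points. The maximal theorem then takes the place of a covering argument.

\begin{prop}\label{prop:small}
If $\omega$ satisfies \eqref{eq:omega} on $B_\lambda$, then
\[
\Gamma_\lambda(\omega)\leq C\sup_{x\in B_\lambda}\bigl(1+\rho(x)\Lambda+\rho(x)^{1/\nu}\bigr)\log\frac2{\sigma(x)}.
\]
\end{prop}

\begin{proof}
Denote the supremum by $W$. Let $f\in\cE_\lambda$ with $\norm{f}=1$, and put
\[
\mathcal G=\bigl\{x\in\RR^d\colon\abs{\partial^\alpha f(x)}\leq2^{d+1+\abs{\alpha}}b_{\abs{\alpha}}\abs{f(x)}\text{ for all }\alpha\in\NN^d\bigr\}.
\]
Proposition~\ref{prop:agmon} gives
\[
\int_{\mathcal G^c}\abs{f}^2\leq\sum_\alpha4^{-d-1-\abs{\alpha}}b_{\abs{\alpha}}^{-2}\norm{\partial^\alpha f}^2\leq\frac14.
\]
Also $\int_{B_\lambda^c}\abs{f}^2\leq(2\lambda)^{-1}\norm{\abs{x}^kf}^2\leq1/2$. Hence $\int_{\mathcal G\cap B_\lambda}\abs{f}^2\geq1/4$.

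For $x\in\mathcal G$ and $z\in\CC^d$, Taylor expansion and \eqref{eq:series} yield
\[
\abs{f(x+z)}\leq2^{d+1}\abs{f(x)}\sum_{n\geq0}\frac{b_n(2d\abs{z})^n}{n!}\leq Ce^{C(\abs{z}\Lambda+\abs{z}^{1/\nu})}\abs{f(x)}.
\]
Insert this in Corollary~\ref{cor:pointwise} with $r=\rho(x)$ and $\theta=\sigma(x)$. Since $1/\eta\leq C\log(2/\sigma(x))$, we find $\abs{f}\leq e^{CW}\cM(\one_\omega f)$ on $\mathcal G\cap B_\lambda$. The maximal theorem now gives $1/4\leq Ce^{CW}\norm{f}_{L^2(\omega)}^2$.
\end{proof}

Taking $\rho\equiv3R$ and $\sigma\equiv3^{-d}\theta$, we obtain in particular
\begin{equation}\label{eq:ballR}
\abs{\omega\cap B(0,R)}\geq\theta\abs{B(0,R)}\quad\Longrightarrow\quad\Gamma_\lambda(\omega)\leq CN\log(2/\theta).
\end{equation}

\subsection{A Tur\'an--Nazarov lemma for the radial equation}
For exponential polynomials, Nazarov's inequality \cite{Naz} separates the size of the exponents from the number of terms. Only the latter enters the power of the density. We need the same separation for an equation with variable coefficients.

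\begin{lem}\label{lem:ode}
Let $L\geq R$, $1\leq n\leq2N$, $\lambda_1,\dots,\lambda_n\in[0,\lambda]$ and $\abs{\beta}\leq(N+d)^2$. Put
\[
S=-\partial_r^2+\beta r^{-2},\qquad P=S^m+r^{2k}.
\]
Let $g$ be holomorphic in the right half-plane with $(P-\lambda_1)\cdots(P-\lambda_n)g=0$. Then, for every measurable $E\subset[R/2,L]$ with $\abs{E}\geq\theta L>0$,
\[
\norm{g}_{L^2(R/2,R)}\leq e^{\nu L^{1/\nu}+CL\Lambda}(2/\theta)^{CN}\norm{g}_{L^2(E)}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: a first order system.}
Given $\tau\geq\lambda$, let $F_0=g$ and $F_j=\tau^{-1}(P-\lambda_j)F_{j-1}$, so that $F_n=0$. The vector $F=(F_0,\dots,F_{n-1})$ solves $PF=AF$, where $A$ is a constant bidiagonal matrix of norm at most $2\tau$. Given a holomorphic function $\kappa$ without zeros, put
\[
W_{2i}=\kappa^{-2i}S^iF,\qquad W_{2i+1}=\kappa^{-2i-1}(S^iF)'.
\]
For $0\leq i<m$ we then have
\begin{equation}\label{eq:system}
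\begin{aligned}
W_{2i}'&=\kappa W_{2i+1}-2i\frac{\kappa'}\kappa W_{2i},\\
W_{2i+1}'&=-\kappa W_{2i+2}+\frac\beta{r^2\kappa}W_{2i}-(2i+1)\frac{\kappa'}\kappa W_{2i+1},
\end{aligned}
\end{equation}
and $W_{2m}=\kappa^{-2m}(A-r^{2k})W_0$. We use the vector $(W_0,\dots,W_{2m-1})\in\CC^{2mn}$ in two normalisations. We call it $U$ when $\tau=\lambda$ and $\kappa(r)=r^{k/m}$. We call it $V$ when $\tau=L^{2k}$ and $\kappa\equiv\kappa_L:=L^{k/m}\geq\Lambda$. Both have $g$ as first entry. Comparing entries, we see that on $[R/2,L]$,
\begin{equation}\label{eq:UV}
\abs{U}\leq(2L/R)^{2kn}\abs{V}\leq e^{CL\Lambda}\abs{V},
\end{equation}
because $nL/R\leq2L\Lambda$.

\emph{Step 2: propagation.}
Consider $U$ on $[R/2,L]$. There $\kappa\geq c\Lambda$, so each of $\abs{\kappa'/\kappa}$, $\abs{\beta}/(r^2\kappa)$ and $\kappa^{1-2m}\norm{A}$ is at most $C\Lambda$. Since $\kappa^{2m}=r^{2k}$, the remaining terms of \eqref{eq:system} are given by $\kappa$ times a signed permutation matrix. Thus $\abs{U'}\leq(r^{k/m}+C\Lambda)\abs{U}$. Gronwall's lemma and \eqref{eq:UV} give
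\begin{equation}\label{eq:propagation}
\abs{g(r)}\leq e^{\nu L^{1/\nu}+CL\Lambda}\abs{V(r_0)},\quad r,r_0\in[R/2,L].
\end{equation}

\emph{Step 3: local doubling.}
Let $\ell=N/(20\kappa_L)\leq R/20$, let $r_0\in[R/2,L]$, and put $D_j=\{z\in\CC\colon\abs{z-r_0}\leq j\ell\}$. On $D_5$ we have $R/4\leq\abs{z}\leq2L$, and hence
\begin{equation}\label{eq:coeff}
\abs{\beta z^{-2}}\leq C\kappa_L^2,\qquad\abs{z}^{2k}+\lambda\leq C\kappa_L^{2m}.
\end{equation}
So \eqref{eq:system} gives $\abs{V'}\leq C\kappa_L\abs{V}$ on $D_5$, and Gronwall's lemma along radii yields $\max_{D_5}\abs{g}\leq e^{CN}\abs{V(r_0)}$.

For a bound in the other direction, shrink the disc $D_1$ in steps of length $\ell/(2mn)\geq1/(80m\kappa_L)$. By Cauchy's estimate and \eqref{eq:coeff}, each of the operators
\[
\kappa_L^{-1}\partial_z,\qquad\kappa_L^{-2}S,\qquad\kappa_L^{-2m}(P-\lambda_j)
\]
increases the maximum modulus by at most a factor $C$, at the price of $1$, $2$ and $2m$ steps, respectively. Every entry of $V$ is obtained from $g$ by such operators in fewer than $2mn$ steps. Therefore
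\begin{equation}\label{eq:cauchy}
\abs{V(r_0)}\leq e^{CN}\max_{D_1}\abs{g},\quad\text{and so}\quad\max_{D_5}\abs{g}\leq e^{CN}\max_{D_1}\abs{g}.
\end{equation}

\emph{Step 4: conclusion.}
Since $\int_{R/2}^L\abs{E\cap[r-\ell,r+\ell]}\,\dd r\geq\ell\abs{E}$, we can choose $r_0$ such that $\abs{E\cap[r_0-\ell,r_0+\ell]}\geq\theta\ell$. By \eqref{eq:cauchy}, we may apply \eqref{eq:remez} to $\phi(z)=g(r_0+\ell z)$ with $q=CN$, and we obtain
\[
\abs{V(r_0)}\leq(2/\theta)^{CN}\ell^{-1/2}\norm{g}_{L^2(E)}.
\]
It remains to insert this in \eqref{eq:propagation} and to note that $R/\ell=20(L/R)^{k/m}\leq e^{CL\Lambda}$.
\end{proof}

\subsection{Conclusion of Theorems~\ref{thm:main} and~\ref{thm:far}}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
If $\abs{\omega\cap B(0,R)}\geq\theta\abs{B(0,L)}/2$, the claim follows from \eqref{eq:ballR}. We may therefore assume that $\omega\subset\{R\leq\abs{x}\leq L\}$ and $\abs{\omega}\geq\theta\abs{B(0,L)}/2$. Let $f\in\cE_\lambda$.

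If $d=1$, then after a reflection $E=\omega\cap[R,L]$ has measure at least $\theta L/2$. By \eqref{eq:ballR} we have $\norm{f}\leq e^{CN}\norm{f}_{L^2(R/2,R)}$. By Lemma~\ref{lem:sectors}, we can apply Lemma~\ref{lem:ode} to $g=f$ with $\beta=0$, and the claim follows.

Let $d\geq2$. By Lemma~\ref{lem:sectors},
\[
f(rv)=r^{-\frac{d-1}2}\sum_{\deg Y\leq N}g_Y(r)Y(v),\quad r>0,\ v\in\Sph,
\]
and each term is a sum of at most $2N$ eigenfunctions in $\mathcal H_Y$. On the coefficient $g_Y$, the operator $-\Delta$ acts as $S$ with $\beta=(\deg Y+d/2-1)^2-1/4$. Since $f$ is entire, $g_Y$ is holomorphic in the right half-plane. So Lemma~\ref{lem:ode} applies to each $g_Y$.

Put $\omega_r=\{v\in\Sph\colon rv\in\omega\}$ and $E=\{r\in[R,L]\colon\abs{\omega_r}\geq\theta\abs{\Sph}/4\}$. From $\abs{\omega}\leq\theta\abs{B(0,L)}/4+\abs{\Sph}L^{d-1}\abs{E}$ we get $\abs{E}\geq\theta L/(4d)$. Now \eqref{eq:ballR}, applied to the annulus $R/2<\abs{x}<R$, and Lemma~\ref{lem:ode} give
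\[
\norm{f}^2\leq e^{CN}\sum_Y\norm{g_Y}_{L^2(R/2,R)}^2\leq e^{2\nu L^{1/\nu}+CL\Lambda}(2/\theta)^{CN}\sum_Y\norm{g_Y}_{L^2(E)}^2.
\]
The last sum equals $\int_E\norm{f(r\,\cdot)}_{L^2(\Sph)}^2r^{d-1}\,\dd r$. By Corollary~\ref{cor:sphere} with $\Sigma=\omega_r$, it is at most $(2/\theta)^{CN}\norm{f}_{L^2(\omega)}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\rho\leq2R$ on $B_\lambda$, then $\rho\Lambda+\rho^{1/\nu}\leq C\Lambda\min\{\rho,R\}$ there, and Proposition~\ref{prop:small} gives the claim. Otherwise $\rho(x)>2R>\abs{x}$ for some $x\in B_\lambda$, so that $B(x,\rho(x))\subset B(0,2\rho(x))$. We apply Theorem~\ref{thm:far} with $L=2\rho(x)$ and $\theta=2^{-d}\sigma(x)$. Since $L\Lambda\leq L^{1/\nu}$, it yields $\Gamma_\lambda(\omega)\leq C\Phi_\lambda(\sigma(x),\rho(x))$.
\end{proof}

\section{Optimality of the spectral inequalities}\label{sec:lower}

For band-limited functions, sharpness is shown by explicit examples with zeros of high order \cite{Kov}. The eigenfunctions of $H$ are not explicit in general, so we produce such zeros by linear algebra.

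\subsection{Functions with prescribed zeros}
We say that $f$ \emph{vanishes to order $n$} at $x$ if $\partial^\alpha f(x)=0$ for all $\abs{\alpha}<n$. This imposes at most $n^d$ linear conditions. On the other hand,
\begin{equation}\label{eq:weyl}
\dim\cE_\lambda\geq cN^d.
\end{equation}
This is trivial for bounded $N$. For large $N$, place $cN^d$ disjointly supported translates of a bump function of width $C/\Lambda$ in $B(0,R/2)$. If $C$ is large, then $\sprod{Hf,f}\leq\lambda\norm{f}^2$ on their span, and the min-max principle gives \eqref{eq:weyl}.

\begin{lem}\label{lem:zeros}
Let $1\leq n\leq N$, and let $f\in\cE_\lambda$ vanish to order $n$ on a set $X\subset\RR^d$ whose points have mutual distances at least $n/\Lambda$. Then, for all $r>0$,
\[
\norm{f}_{L^2(X+B(0,r))}\leq(Cr\Lambda/n)^n\norm{f}.
\]
\end{lem}

\begin{proof}
Let $s=n/\Lambda\leq R$. We may assume $r\leq s$. For $x\in X$, the Schwarz lemma on complex lines and the sub-mean value property give
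\[
\sup_{B(x,r)}\abs{f}^2\leq\Bigl(\frac rs\Bigr)^{2n}\sup_{z\in\CC^d,\,\abs{z}\leq s}\abs{f(x+z)}^2\leq\frac{C}{s^{2d}}\Bigl(\frac rs\Bigr)^{2n}\int_{\abs{y}\leq2s}\norm{f(\cdot+iy)}_{L^2(B(x,2s))}^2\,\dd y.
\]
The balls $B(x,2s)$ have bounded overlap. Summing over $X$, and using \eqref{eq:tails} together with $s^{1/\nu}\leq s\Lambda=n$, we obtain $\norm{f}_{L^2(X+B(0,r))}^2\leq C(r/s)^{2n+d}e^{Cn}\norm{f}^2$.
\end{proof}

\subsection{Conclusion of Theorem~\ref{thm:optimal}}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The upper bound is Theorem~\ref{thm:main}. Denote the supremum by $\Gamma^*$.

\emph{Step 1: fine stripes.}
For small $\varepsilon>0$, all the sets
\[
\omega_t=\{x\in\RR^d\colon x_1/\varepsilon-t\in[0,\sqrt\theta]+\ZZ\},\quad t\in[0,1],
\]
are $(\theta,L)$-thick, since $\sqrt\theta>\theta$. As $\int_0^1\norm{f}_{L^2(\omega_t)}^2\,\dd t=\sqrt\theta\norm{f}^2$, we get $\Gamma^*\geq\frac12\log(1/\theta)\geq\frac14\log(2/\theta)$.

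\emph{Step 2: one hole.}
The set $\omega=B(0,L/2)^c$ is $(1/2,L)$-thick. We claim that
\begin{equation}\label{eq:hole}
\Gamma_\lambda(\omega)\geq c\bigl(L^{1/\nu}+\Lambda\min\{L,R\}\bigr)-C.
\end{equation}
The bound $\Gamma_\lambda(\omega)\geq cL^{1/\nu}-C$ follows by applying \eqref{eq:tails} to a ground state, at the energy $\lambda_*$.

For the other term we may assume that $L\leq R$ and that $L\Lambda$ is large. Let $s^2=L/\Lambda$, and let $g$ be the normalised Gaussian proportional to $e^{-\abs{x}^2/2s^2}$. Then $\norm{g}_{L^2(\omega)}\leq Ce^{-cL\Lambda}$. Let $\mathcal V_p$ be the span of the $x^\alpha g$ with $\abs{\alpha}\leq p$. Writing $x_i/s$ and $s\partial_i$ in terms of creation and annihilation operators, we see that they map $\mathcal V_p$ to $\mathcal V_{p+1}$ with norm at most $\sqrt{2(p+1)}$. Hence
\[
\norm{H^jg}\leq\bigl(C(j/s^2)^m+C(js^2)^k\bigr)^j,\quad j\geq1.
\]
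For $j=\lfloor c_0L\Lambda\rfloor$ we have $j/s^2\leq c_0\Lambda^2$ and $js^2\leq c_0R^2$. So $\norm{H^jg}\leq(\lambda/e)^j$ if $c_0$ is small. The orthogonal projection $f$ of $g$ onto $\cE_\lambda$ then satisfies $\norm{f-g}\leq e^{-j}$, and thus $\norm{f}_{L^2(\omega)}\leq Ce^{-cL\Lambda}\norm{f}$. This proves \eqref{eq:hole}.

Step~1 allows us to absorb additive constants. Steps~1 and~2 therefore prove the lower bound when $\theta\geq\theta_0$ or $\Lambda\min\{L,R\}\leq C_0$, for any fixed $\theta_0$ and $C_0$. It remains to show that $\Gamma^*\geq c\Lambda\min\{L,R\}\log(1/\theta)-C$ in the other case.

\emph{Step 3: a lattice of small balls.}
Since $\cS_\lambda(\theta,L)$ increases with $L$, we may assume $L\leq R$. By \eqref{eq:tails}, there is a constant $M\geq2$ such that $\norm{f}_{L^2(B(0,(M-1)R)^c)}\leq e^{-N}\norm{f}$ on $\cE_\lambda$. Let
\[
Z=\frac L{\sqrt d}\ZZ^d,\qquad X=Z\cap B(0,MR),\qquad r=\theta^{1/d}L\leq\frac L2.
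\]
Every point of $\RR^d$ is within distance $L/2$ of $Z$. So $\omega=X+B(0,r)$ belongs to $\cS_\lambda(\theta,L)$, and $\omega'=Z+B(0,r)$ is $(\theta,L)$-thick.

Let $n=\lfloor c_1L\Lambda\rfloor$ with $c_1$ small; then $n\geq1$ if $C_0$ is large. Since $\#X\leq C(R/L)^d$, the bound \eqref{eq:weyl} provides $f\in\cE_\lambda$ with $\norm{f}=1$ that vanishes to order $n$ on $X$. If $\theta_0$ is small, Lemma~\ref{lem:zeros} gives
\[
\norm{f}_{L^2(\omega)}\leq(C\theta^{1/d})^n\leq\theta^{n/2d}.
\]
Thus $\Gamma_\lambda(\omega)\geq cL\Lambda\log(1/\theta)$. Moreover, $\norm{f}_{L^2(\omega')}\leq\theta^{n/2d}+e^{-N}$. If $L\log(2/\theta)\leq R$, then $N\geq L\Lambda\log(1/\theta)$, so the thick set $\omega'$ gives the required bound as well.
\end{proof}

\begin{rk}\label{rk:dense}
Let $1/2<\theta<1$ and $L'=(2(1-\theta))^{1/d}L$. Then $B(0,L'/2)^c\in\cS_\lambda(\theta,L)\subset\cS_\lambda(1/2,L')$. By Theorem~\ref{thm:main} and \eqref{eq:hole}, the quantity $1+\sup_{\cS_\lambda(\theta,L)}\Gamma_\lambda$ is comparable to $\Phi_\lambda(1/2,L')$.
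\end{rk}

\subsection{Conclusion of Theorem~\ref{thm:power}}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The upper bounds follow from Theorem~\ref{thm:main} and \eqref{eq:Martin}. Below, $\lambda$ is large and constants may also depend on $a$ and $\delta$.

By \eqref{eq:weyl}, we can fix $c_0\in(0,1)$ such that $n_0=\lfloor c_0N\rfloor$ satisfies $3n_0^d\leq\dim\cE_\lambda$. If a normalised $f\in\cE_\lambda$ vanishes to order $n_0$ at the origin, then Lemma~\ref{lem:zeros} and \eqref{eq:tails} give, for $M\geq M_0$ with a large constant $M_0$,
\begin{equation}\label{eq:annulus}
\norm{f}_{L^2(\{\abs{x}\leq R/M\}\cup\{\abs{x}\geq MR\})}\leq(C/M)^{n_0}+e^{CN-cM^{1/\nu}N}\leq M^{-cN}.
\end{equation}
Taking $M=\sqrt R$ proves $(iii)$.

\emph{The case $a=0$ and $\delta>1$.}
Let $t_j=2^{\delta^j}$ and $\omega=\bigcup_{j\geq0}\{t_j\leq\abs{x}\leq2t_j\}$. Put $\rho(x)=3t_j$, where $j$ is minimal with $\abs{x}<t_j$. Then $\rho(x)\leq6\sprod{x}^\delta$, and \eqref{eq:omega} holds with $\sigma\equiv3^{-d}$. Fix $0<\kappa<(\delta-1)/(\delta+1)$. For $R=t_j^{(1+\delta)/2}$ and large $j$, the set $\omega$ misses the annulus $R^{1-\kappa}\leq\abs{x}\leq R^{1+\kappa}$. So \eqref{eq:annulus} with $M=R^\kappa$ gives $\Gamma_\lambda(\omega)\geq cN\log\lambda$ along this sequence.

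\emph{The remaining cases.}
If $a>0$ and $\delta>1$, a set of type $(a,1)$ is also of type $(a,\delta)$, with the same function $G$. We may therefore assume $\delta\leq1$. For $j\in\NN$, let $X_j$ be a maximal $2^{j\delta}$-separated subset of $\{2^j\leq\abs{x}<2^{j+1}\}$, so that $\#X_j\leq C2^{jd(1-\delta)}$. With $\varepsilon\in(0,1]$ to be chosen, put
\[
r_j=\varepsilon2^{j\delta}e^{-2^{ja}},\qquad\omega=\bigcup_{j\geq0}\bigl(X_j+B(0,r_j)\bigr).
\]
If $2^j\leq\abs{x}<2^{j+1}$, or if $\abs{x}<1$ and $j=0$, then $\omega\cap B(x,4\cdot2^{j\delta})$ contains a ball of radius $r_j$. So \eqref{eq:power} holds with $L=4$ and $\theta=(\varepsilon/4e)^d$.

Given $M\geq M_0$, let $J=\{j\colon R/(4M)\leq2^j\leq2MR\}$, $X=\bigcup_{j\in J}X_j$ and $r=\max_{j\in J}r_j$. Then
\[
\#X\leq C(MR)^{d(1-\delta)}\log M,\qquad r\leq\varepsilon(2MR)^\delta e^{-(R/4M)^a}.
\]
The balls with $j\notin J$ lie in the region covered by \eqref{eq:annulus}. If $n\geq1$ and $n^d\,\#X\leq n_0^d$, there is a normalised $f\in\cE_\lambda$ that vanishes to order $n_0$ at the origin and to order $n$ on $X$. Applying Lemma~\ref{lem:zeros} at each point of $X$ separately, we get
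\begin{equation}\label{eq:twoterms}
\norm{f}_{L^2(\omega)}\leq M^{-cN}+\#X\,(Cr\Lambda/n)^n.
\end{equation}

If $a+\delta\leq1$, take $M=M_0$ and $n=\lfloor c_1R^\delta\Lambda\rfloor$. This is admissible for a small $c_1$ independent of $\varepsilon$. Then choose $\varepsilon$, independently of $\lambda$, so small that $Cr\Lambda/n\leq e^{-(R/4M)^a}$. The right-hand side of \eqref{eq:twoterms} is at most $e^{-cR^{a+\delta}\Lambda}$, as required.

If $a+\delta>1$, take $\varepsilon=1$, $M=R^\kappa$ and $n=\lfloor R^{\delta-2\kappa}\Lambda\rfloor$. Here $\kappa\in(0,1)$ is so small that $2\kappa<k/m$ and $a+\delta-(a+2)\kappa>1$. This is admissible, because $n^d\,\#X\leq CN^dR^{-d\kappa}\log R$. The second term in \eqref{eq:twoterms} is at most $\exp(-cR^{a+\delta-(a+2)\kappa}\Lambda)$. Hence $\norm{f}_{L^2(\omega)}\leq e^{-cN\log\lambda}$.
\end{proof}

\section{Proof of the exact null-controllability results}\label{sec:control}

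By duality, $\partial_tf+Af=\one_\omega h$ is exactly null-controllable in time $T$ if and only if there is a constant $C_T$ such that every solution $u(t)=e^{-tA}g$ satisfies
\begin{equation}\label{eq:obs}
\norm{u(T)}^2\leq C_TI^2,\quad\text{where }I^2:=\int_0^T\norm{u(t)}_{L^2(\omega)}^2\,\dd t.
\end{equation}
In this section, constants may depend on $\omega$, $T$ and the auxiliary parameters we fix, but not on $g$ or on the Fourier mode. We use the following form of the Lebeau--Robbiano strategy.

\begin{thm}[{\cite[Theorem~2.8]{NTTV}}]\label{thm:NTTV}
Let $A$ be non-negative and selfadjoint in $L^2(\RR^d)$, and let $d_0>0$, $d_1\geq0$ and $p\in(0,1)$. Suppose that $\norm{f}^2\leq d_0e^{d_1E^p}\norm{f}_{L^2(\omega)}^2$ for all $E\geq0$ and all $f$ in the range of $\one_{[0,E]}(A)$. Then \eqref{eq:obs} holds for every $T>0$ with
\[
C_T=\frac{c_1d_0(2d_0+1)^{c_2}}T\exp\Bigl(c_3\bigl(d_1T^{-p}\bigr)^{\frac1{1-p}}\Bigr),
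\]
where $c_1,c_2,c_3$ depend only on $p$.
\end{thm}

We also need Mehler's formula for the kernel of $e^{-tH_{1,1}}$,
\begin{equation}\label{eq:mehler}
K_t(x,y)=(2\pi\sinh2t)^{-d/2}\exp\Bigl(-\frac{(x-y)^2}{4\tanh t}-\frac{\tanh t}4(x+y)^2\Bigr),
\end{equation}
where $z^2=\sum_iz_i^2$ for $z\in\CC^d$.

\subsection{The minimal time for the Baouendi--Grushin equation}
The splitting into high and low energies below, and the test function for $\gamma=1$, are as in \cite{HWY}. The new ingredient is Theorem~\ref{thm:far}.

\begin{proof}[Proof of Theorem~\ref{thm:grushin}]
Let $H=H_{\gamma,1}$ and $s=(1+\gamma)/2$, so that $\nu=1/(1+\gamma)$. Expand in Fourier series in $y$. Null-controllability is then equivalent to \eqref{eq:obs} for all the operators
\[
A_r=(-\Delta+r^2\abs{x}^{2\gamma})^s,\quad r=\abs{n},\ n\in\ZZ^d,
\]
with a constant independent of $r$. For $r=0$, \eqref{eq:obs} holds in every time because $\omega$ is thick and $s>1/2$, see \cite[Theorem~4.10]{NTTV}. For $r\geq1$, a unitary dilation transforms $A_r$ into $rH^s$ and $\omega$ into $r^\nu\omega$.

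\emph{Sufficiency.}
Let $T>T_*$. Choose $b>r_\omega$ and $\tau>0$ with $(T-3\tau)\lambda_*^s>\nu b^{1+\gamma}$. We claim that for $r\geq1$, $E\geq0$ and $f$ in the range of $\one_{[0,E]}(A_r)$,
\begin{equation}\label{eq:fibre}
\norm{f}^2\leq\exp\bigl(2\nu b^{1+\gamma}r+CE^\nu\bigr)\norm{f}_{L^2(\omega)}^2.
\end{equation}
This is a bound on $\Gamma_\lambda(r^\nu\omega)$ for $\lambda=(E/r)^{1/s}$, and we have $r^\nu\Lambda=E^\nu$. There is nothing to prove if $\lambda<\lambda_*$.

If $E^\nu\leq b^\gamma r$, then $br^\nu\geq R$. The density of $r^\nu\omega$ in $B(0,br^\nu)$ is positive and independent of $r$. So Theorem~\ref{thm:far} with $L=br^\nu$ gives \eqref{eq:fibre}, since $N\leq L\Lambda=bE^\nu$. If $E^\nu>b^\gamma r$, we use that $r^\nu\omega$ is thick at a scale $Cr^\nu$ with a fixed density. Theorem~\ref{thm:main} then gives $\Gamma_\lambda(r^\nu\omega)\leq C(r+E^\nu)\leq CE^\nu$. This proves \eqref{eq:fibre}.

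Let $u(t)=e^{-tA_r}g$. By \eqref{eq:fibre} and Theorem~\ref{thm:NTTV}, there is $M$ independent of $r$ such that $\norm{u(\tau)}^2\leq e^{2M\tau r}I^2$. Let $w=\one_{(Mr,\infty)}(A_r)u$. For $t\in[2\tau,3\tau]$ we have $\norm{w(t)}\leq e^{-M\tau r}\norm{u(\tau)}\leq I$. Applying \eqref{eq:fibre} to $u(t)-w(t)$ with $E=Mr$, we find
\[
\norm{u(3\tau)}^2\leq\norm{u(t)}^2\leq e^{2\nu b^{1+\gamma}r+Cr^\nu}\bigl(2\norm{u(t)}_{L^2(\omega)}^2+3I^2\bigr).
\]
We average over $t$ and use $A_r\geq r\lambda_*^s$ to obtain
\[
\norm{u(T)}^2\leq C\exp\Bigl(-2r\bigl((T-3\tau)\lambda_*^s-\nu b^{1+\gamma}\bigr)+Cr^\nu\Bigr)I^2.
\]
Since $\nu<1$, the constant is bounded in $r$.

\emph{Necessity.}
Let $0<T\leq T_*$, and suppose that \eqref{eq:obs} holds uniformly in $r$. Let $\psi$ be the positive normalised ground state of $H$, which is radial. Put $\varphi(\varrho)=\nu\varrho^{1+\gamma}$ and $L=r_\omega r^\nu$. Then $rT\lambda_*^s\leq\varphi(L)$, so after the dilation \eqref{eq:obs} implies
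\begin{equation}\label{eq:nec}
\abs{\sprod{g,\psi}}^2e^{-2\varphi(L)}\leq C\int_0^\infty\norm{e^{-tH^s}g}_{L^2(B(0,L)^c)}^2\,\dd t
\end{equation}
along a sequence $L\to\infty$. For a contradiction, we exhibit a positive $g$ for which the integral is $o(e^{-2\varphi(L)})$.

If $\gamma\geq2$, take $g=\psi$. The function $v(\varrho)=\varrho^{(d-1)/2}\psi(\varrho)$ tends to zero at infinity and solves $-v''+Qv=0$, where $Q=\varrho^{2\gamma}+\beta\varrho^{-2}-\lambda_*$ and $\beta=(d-1)(d-3)/4$. For large $\varrho$ we have $Q>0$ and
\[
(-\partial_\varrho^2+Q)e^{-\varphi}=(\gamma\varrho^{\gamma-1}+\beta\varrho^{-2}-\lambda_*)e^{-\varphi}\geq0.
\]
The maximum principle gives $v\leq Ce^{-\varphi}$ there. So the integral in \eqref{eq:nec} is $O(L^{-\gamma}e^{-2\varphi(L)})$.

If $\gamma=1$, take $g=K_1(\cdot,0)$. Since $\coth2t\geq1+2e^{-4t}$, formula \eqref{eq:mehler} bounds the integral, for $L\geq1$, by
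\[
CL^{d-2}e^{-L^2}\int_1^\infty e^{-2dt}\exp(-2L^2e^{-4t})\,\dd t\leq CL^{-2}e^{-L^2}=CL^{-2}e^{-2\varphi(L)}.\qedhere
\]
\end{proof}

\subsection{Sublinear scales for the harmonic heat equation}
For $\rho=o(\abs{x})$, Theorem~\ref{thm:main} only gives $\Gamma_\lambda(\omega)=o(\lambda)$, which is not enough for Theorem~\ref{thm:NTTV}. We therefore apply Corollary~\ref{cor:pointwise} directly to the solution. We then iterate an interpolation inequality in time, as in \cite{AEWZ,PW}, but in norms whose weight changes at each step.

\begin{proof}[Proof of Theorem~\ref{thm:hermite}]
We may assume $T\leq1$. Let $\eta$ be the exponent of Corollary~\ref{cor:pointwise} for $\theta=\sigma$, and define
\[
q=(1-\eta)^{-1/4},\quad M=\frac{50}{q^3-q^2},\quad t_j=\frac T2q^{-j},\quad\tau_j=t_j-t_{j+1},\quad p_j=\frac M{\tau_j}.
\]
Fix $\varepsilon>0$ so small that
\begin{equation}\label{eq:eps}
\frac{q^2M}{q-1}\,\varepsilon^2\leq\frac1{16}\quad\text{and}\quad p_0\varepsilon^2\leq\frac T{16}.
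\end{equation}
By hypothesis, there is $b>0$ with $\rho(x)\leq\ell(x):=(b^2+\varepsilon^2\abs{x}^2)^{1/2}$ for all $x$. We write
\[
[v]_p=\norm{e^{-p\ell^2}v},\qquad v^*(x)=\sup_{z\in\CC^d,\,\abs{z}\leq5\ell(x)}\abs{v(x+z)}.
\]
For entire $v$, Corollary~\ref{cor:pointwise}, H\"older's inequality and the maximal theorem give
\begin{equation}\label{eq:interp}
[v]_p\leq C\norm{v}_{L^2(\omega)}^\eta[v^*]_{q^4p}^{1-\eta}.
\end{equation}

We have $\operatorname{Re}(\xi+z)^2\geq\abs{\xi}^2/2-\abs{z}^2$ for $\xi\in\RR^d$ and $z\in\CC^d$. Also $t/2\leq\tanh t\leq t$ for $0<t\leq1$. For such $t$, \eqref{eq:mehler} therefore yields
\begin{equation}\label{eq:kernel}
\abs{K_t(x+z,y)}\leq Ct^{-d/2}\exp\Bigl(-\frac{\abs{x-y}^2}{8t}-\frac{t\abs{x+y}^2}{16}+\frac{\abs{z}^2}t\Bigr).
\end{equation}
Since $\ell$ is $\varepsilon$-Lipschitz, $\ell(y)^2\leq q\ell(x)^2+\frac q{q-1}\varepsilon^2\abs{x-y}^2$. If $pt\leq qM$, then \eqref{eq:eps} gives $p\ell(y)^2\leq qp\ell(x)^2+\abs{x-y}^2/(16t)$. By \eqref{eq:kernel} and Young's inequality, the entire function $v=e^{-tH_{1,1}}h$ then satisfies
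\begin{equation}\label{eq:weighted}
[v]_{qp}+[v^*]_{qp+25/t}\leq C[h]_p,
\end{equation}
with $C$ depending only on $d$.

Let $u(t)=e^{-tH_{1,1}}g$ and $a_j=[u(t_j)]_{p_j}$. Choose $t\in(t_j-\tau_j/2,t_j)$ with $\norm{u(t)}_{L^2(\omega)}^2\leq2I^2/\tau_j$. By \eqref{eq:weighted} and \eqref{eq:interp},
\[
a_j\leq C[u(t)]_{p_j/q}\leq C(\tau_j^{-1/2}I)^\eta[u(t)^*]_{q^3p_j}^{1-\eta}.
\]
The choice of $M$ means that $q^3p_j=qp_{j+1}+50/\tau_j$. Since $\tau_j/2\leq t-t_{j+1}\leq\tau_j$, a second use of \eqref{eq:weighted} gives $[u(t)^*]_{q^3p_j}\leq Ca_{j+1}$. Hence
\[
a_j\leq C(\tau_j^{-1/2}I)^\eta a_{j+1}^{1-\eta},\quad j\in\NN.
\]
We iterate this inequality. As $a_j\leq\norm{g}$ and $\sum_j(1-\eta)^j\abs{\log\tau_j}<\infty$, we obtain $a_0\leq CI$ in the limit.

Finally, \eqref{eq:kernel} implies $K_t(x,y)\leq Ct^{-d/2}e^{-\abs{x-y}^2/(16t)}e^{-t\abs{y}^2/8}$ for $t\leq1$. With $t=T/2$ and \eqref{eq:eps}, we conclude that
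\[
\norm{u(T)}\leq C\norm{e^{-T\abs{x}^2/16}u(T/2)}\leq Ce^{p_0b^2}a_0\leq CI.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp} P.~Alphonse, \emph{Null-controllability of evolution equations associated with fractional Shubin operators through quantitative Agmon estimates}, arXiv:2012.04374.

\bibitem{AS} P.~Alphonse and A.~Seelmann, \emph{Quantitative spectral inequalities for the anisotropic Shubin operators and applications to null-controllability}, C.~R. Math. \textbf{362} (2024), 1635--1659; arXiv:2212.10842.

\bibitem{AEWZ} J.~Apraiz, L.~Escauriaza, G.~Wang and C.~Zhang, \emph{Observability inequalities and measurable sets}, J. Eur. Math. Soc. \textbf{16} (2014).

\bibitem{BJP} K.~Beauchard, P.~Jaming and K.~Pravda-Starov, \emph{Spectral estimates for finite combinations of Hermite functions and null-controllability of hypoelliptic quadratic equations}, Studia Math. \textbf{260} (2021); arXiv:1804.04895.

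\bibitem{DT} J.~Dard\'e and M.~Trabut, \emph{On the critical time of observability of the multi-dimensional Baouendi--Grushin equation}, preprint.

\bibitem{DSV} A.~Dicke, A.~Seelmann and I.~Veseli\'c, \emph{Uncertainty principle for Hermite functions and null-controllability with sensor sets of decaying density}, J. Fourier Anal. Appl. \textbf{29} (2023); arXiv:2201.11703.

\bibitem{DSV2} A.~Dicke, A.~Seelmann and I.~Veseli\'c, \emph{Spectral inequality with sensor sets of decaying density for Schr\"odinger operators with power growth potentials}, arXiv:2206.08682.

\bibitem{ES} M.~Egidi and A.~Seelmann, \emph{An abstract Logvinenko--Sereda type theorem for spectral subspaces}, J. Math. Anal. Appl. \textbf{500} (2021); arXiv:2010.11901.

\bibitem{HWY} S.~Huang, G.~Wang and J.~Yu, \emph{Observability and stabilizability for Grushin-type parabolic equations in the whole space}, arXiv:2611.05821.

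\bibitem{JW} P.~Jaming and Y.~Wang, \emph{Null-controllability of the generalized Baouendi--Grushin heat like equations}, arXiv:2310.11215.

\bibitem{Kov} O.~Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3037--3047.

\bibitem{MZ} E.~Malinnikova and J.~Zhu, \emph{Spectral inequalities for Schr\"odinger equations and quantitative propagation of smallness in the plane}, arXiv:2505.03996.

\bibitem{Martin} J.~Martin, \emph{Spectral inequalities for anisotropic Shubin operators}, arXiv:2205.11868.

\bibitem{MPS} J.~Martin and K.~Pravda-Starov, \emph{Spectral inequalities for combinations of Hermite functions and null-controllability for evolution equations enjoying Gelfand--Shilov smoothing effects}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem{NTTV} I.~Naki\'c, M.~T\"aufer, M.~Tautenhahn and I.~Veseli\'c, \emph{Sharp estimates and homogenization of the control cost of the heat equation on large domains}, ESAIM Control Optim. Calc. Var. \textbf{26} (2020), Paper No.~54.

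\bibitem{Naz} F.~L.~Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz \textbf{5} (1993), no.~4, 3--66.

\bibitem{PW} K.~D.~Phung and G.~Wang, \emph{An observability estimate for parabolic equations from a measurable set in time and its applications}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem{Wang} Y.~Wang, \emph{Quantitative 2D propagation of smallness and control for 1D heat equations with power growth potentials}, arXiv:2403.07643.

\bibitem{Zhu} J.~Zhu, \emph{Spectral inequalities for Schr\"odinger equations with various potentials}, arXiv:2403.08975.

\bibitem{ZZ} J.~Zhu and J.~Zhuge, \emph{Spectral inequality for Schr\"odinger equations with power growth potentials}, arXiv:2301.12338.

\end{thebibliography}

\end{document}
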